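# A short proof of global existence for viscous vortex rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Šverák proved that the three-dimensional Navier–Stokes equations have a global solution, smooth for positive times, whose initial vorticity is a circular filament of arbitrary strength. We give a short proof by $L^2$ methods. Hardy's inequality bounds vortex stretching by the dissipation of $\omega$ and of $\omega_\theta/r$. Suitably weighted, this pair satisfies the energy inequality of a heat equation, whatever the size of the data. That one inequality gives global existence of the approximations, their compactness, and the initial condition.

## 1. Introduction

Consider the Navier–Stokes equations
$$
\partial_t u+\operatorname{div}(u\otimes u)+\nabla p=\nu\Delta u,\qquad \operatorname{div}u=0\qquad\text{in }\mathbb R^3\times(0,\infty). \tag{NS}
$$
The velocity is recovered from the vorticity $\omega=\operatorname{curl}u$ by the Biot–Savart law
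$$
u(x)=B[\omega](x)=-\frac1{4\pi}\int\frac{x-y}{|x-y|^3}\times\omega(y)\,dy .
$$
For an oriented circle $\gamma$, let $\delta_\gamma$ be the vector measure $\varphi\mapsto\oint_\gamma\varphi\cdot dx$. We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^3)$ and set $H^\infty=\bigcap_kH^k(\mathbb R^3)$. Unmarked integrals are over $\mathbb R^3$.

**Theorem 1** (Feng–Šverák [3, Theorem 1.1]). *Let $\nu>0$ and $\kappa\in\mathbb R$, let $\gamma$ be a circle, and put $\omega_0=\kappa\delta_\gamma$ and $u_0=B[\omega_0]$. Then (NS) has a smooth solution on $\mathbb R^3\times(0,\infty)$ such that $u(t)\to u_0$ in distributions as $t\to0$. In particular,*
$$
\lim_{t\to0}\int\omega(x,t)\cdot\varphi(x)\,dx=\kappa\oint_\gamma\varphi\cdot dx\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^3;\mathbb R^3).
$$
*The solution is axisymmetric without swirl. For all $t>0$ it satisfies $u(t)\in H^\infty$ and*
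$$
\|\omega(t)\|_1\le C,\qquad \|\omega(t)\|_2\le Ct^{-3/4},\qquad \|u(t)\|_2\le Ct^{-1/4}, \tag{1}
$$
*where $C$ depends only on $\nu$, $\kappa$ and the radius of $\gamma$.*

### Previous results

Ladyzhenskaya [7] and Ukhovskii and Yudovich [13] proved global regularity for axisymmetric flows without swirl with regular data of finite energy. A filament has infinite energy. Giga and Miyakawa [6] treated filaments with small $|\kappa|/\nu$.

Feng and Šverák [3] removed the smallness condition. Their central estimate is $\|\omega_\theta/r\|_\infty\le Ct^{-3/2}$, proved by iterating Nash's argument through all the spaces $L^{2^k}$. Gallay and Šverák [4] then obtained scale-invariant a priori bounds, using that estimate and an analysis of the axisymmetric Biot–Savart kernel.

Uniqueness in the axisymmetric class was proved in [5], and in [9] for several rings of one sign. Both papers take existence from [3]. Local solutions for general closed filaments are constructed in [1] by a much longer perturbative argument. The simplest earlier proof of Theorem 1 that I know of is the one in [3].

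### What is new

Let $\eta=\omega_\theta/r$ and $\nu=1$. The new step is the following observation: if $\|\omega(t)\|_1\le M$, then $F=(\omega,M\eta)$ satisfies
$$
\frac{d}{dt}\|F\|_2^2+\|\nabla F\|_2^2\le0 . \tag{2}
$$
The proof takes a few lines and needs no smallness. Since (2) controls the enstrophy itself, no pointwise bound on $\eta$ is needed, and no $L^p$ theory is needed to pass from $\eta$ to $u$.

| Task | In [3] | Here |
|---|---|---|
| Global approximate solutions | Quoted from [7, 13] | Consequence of (2) |
| Sign of $\eta$ | Maximum principle in $\mathbb R^5$ | An $L^2$ identity also used for (2) |
| $L^1$ bounds | Two lemmas, using Schwartz decay of $\omega$ | One weight, $1+r^2$ |
| Uniform smoothing | Infinite Nash iteration | One differential inequality |
| Velocity and pressure bounds | Weighted interpolation, Hardy–Littlewood–Sobolev, Riesz transforms on $L^p$ | Young's convolution inequality |
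| Higher derivatives | $L^6$ theory and weak–strong uniqueness | Leray's local $H^1$ theory |
| Passage to the limit | Arzelà–Ascoli and Aubin–Lions | Arzelà–Ascoli |

The table omits the long kernel estimates in [3, §2], since the existence argument there can do without them. We do not recover the pointwise bounds of [3], which are not part of its main theorem.

The approximation scheme and the use of circulation and impulse in Lemma 1 come from [3]. The $L^2$ identities for $\eta$ and $\omega$ go back to [7, 13]. The passage from (2) to decay is Nash's [10]. Hardy inequalities with weights singular on the axis are common in axisymmetric regularity theory (see, for example, [2]), whereas we use the ordinary inequality centred at an arbitrary point. No result of [3, 4, 5, 7, 13] is assumed.

The proof of Theorem 1 occupies Sections 2–4. Section 5 is a complement on superpositions of rings.

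## 2. Standard facts

The change of variables $u\mapsto\nu u(x,\nu t)$, $p\mapsto\nu^2p(x,\nu t)$ reduces Theorem 1 to the case $\nu=1$, which we assume from now on.

We use the inequalities of Sobolev and Hardy: for $f\in H^1(\mathbb R^3)$ and $y\in\mathbb R^3$,
$$
\|f\|_6\le C\|\nabla f\|_2,\qquad \Big\|\frac{f}{|\cdot-y|}\Big\|_2\le2\|\nabla f\|_2 .
$$
The only result on (NS) that we quote is the classical local theory, which involves no symmetry. See Leray [8], or [11, Chapters 6–7] and [12, §5].

**Local theory.** *For divergence-free $u(0)\in H^\infty$, (NS) has a unique maximal solution $u\in C^\infty([0,T^*);H^\infty)$, with $p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$. Moreover:*

**(a)** *If $T^*<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as $t\to T^*$.*

**(b)** *If $\|u(t)\|_{H^1}\le A$ on $[\tau,T]\subset(0,T^*)$, then for all $j,k\ge0$,*
$$
\|\partial_t^ju(t)\|_{H^k}+\|\partial_t^jp(t)\|_{H^k}\le C(j,k,A,\tau,T)\qquad\text{for }2\tau\le t\le T .
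$$

Let $(r,\theta,z)$ be cylindrical coordinates and let $\Omega=\{(r,z):r>0\}$. By a *regular flow* we mean the maximal solution with initial velocity $B[f(r,z)e_\theta]$, where $f\in C_c^\infty(\Omega)$. This initial velocity lies in $H^\infty$, is divergence-free, and has curl $fe_\theta$.

By uniqueness, a regular flow is invariant under rotations about the axis and under reflections in planes containing it. Hence $u=u_re_r+u_ze_z$ and $\omega=r\eta\,e_\theta$, with $u_r,u_z,\eta$ independent of $\theta$. The vorticity equation takes the two familiar forms
$$
\partial_t\omega+u\cdot\nabla\omega=\Delta\omega+u_r\eta\,e_\theta, \tag{3}
$$
$$
\partial_t\eta+u\cdot\nabla\eta=\Delta\eta+\frac2r\partial_r\eta . \tag{4}
$$

The axis causes no loss of smoothness. Indeed, $\omega_2=x_1\eta$ gives
$$
\eta(x)=\int_0^1(\partial_1\omega_2)(sx_1,x_2,x_3)\,ds,
$$
so $\eta\in C^\infty([0,T^*);H^\infty)$ by Minkowski's inequality. Also, every smooth axisymmetric scalar $h$ satisfies $r^{-1}\partial_rh=\nabla^2h(e_\theta,e_\theta)$, so $|r^{-1}\partial_rh|\le|\nabla^2h|$. These facts justify the integrations by parts below.

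Let $g=\eta$ or $g=\min(\eta,0)$. Multiply (4) by $2g$ and integrate, using $\operatorname{div}u=0$ and $dx=r\,dr\,d\theta\,dz$. This gives
$$
\frac d{dt}\|g\|_2^2+2\|\nabla g\|_2^2=\int\frac2r\partial_r(g^2)\,dx=-4\pi\int_{\mathbb R}g^2\big|_{r=0}\,dz\le0 . \tag{5}
$$

## 3. Two estimates for regular flows

**Lemma 1.** *If $\eta(0)\ge0$ and $\int(1+r^2)\eta(0)\,dx\le m$, then $\|\eta(t)\|_1\le m$ and $\|\omega(t)\|_1\le m$ for all $t<T^*$.*

*Proof.* By (5) with $g=\min(\eta,0)$, we have $\eta\ge0$ at all times.

Put $\rho=1+r^2$ and $\phi=\rho\,e^{-\delta\sqrt{1+|x|^2}}$, where $0<\delta\le1$. Multiply (4) by $\phi$ and integrate by parts. The axis contributes $-4\pi\int_{\mathbb R}(\eta\phi)|_{r=0}\,dz\le0$, so
$$
\int\eta(t)\phi\,dx\le\int\eta(0)\phi\,dx+\int_0^t\!\!\int\eta\,\Big(u\cdot\nabla\phi+\Delta\phi-\frac2r\partial_r\phi\Big)dx\,ds . \tag{6}
$$
We have $|\nabla\phi|+|\nabla^2\phi|\le C\phi$ uniformly in $\delta$, and $u$ is bounded on compact subintervals of $[0,T^*)$. By Gronwall's lemma and monotone convergence, $\int\eta\rho\,dx$ is bounded on such intervals. Letting $\delta\to0$, dominated convergence gives (6) with $\phi=\rho$.

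For this weight the last term of (6) vanishes. First, $\Delta\rho-\frac2r\partial_r\rho=4-4=0$. Second, $\eta\,u\cdot\nabla\rho=2ru_r\eta=2(u\times\omega)_3$, which has integral zero because
$$
u\times\omega=\tfrac12\nabla|u|^2-\operatorname{div}(u\otimes u).
$$
Thus $\int(1+r^2)\eta(t)\,dx\le m$. Since $|\omega|=r\eta$, both bounds follow. ∎

The next lemma is the main step. It makes no assumption on the sign of $\eta$.

**Lemma 2.** *Let $M,m>0$, and suppose that $\|\omega(t)\|_1\le M$ and $\|\eta(t)\|_1\le m$ on $[0,T]\subset[0,T^*)$. Then, for $0<t\le T$ and with an absolute constant $C$,*
$$
\|\omega(t)\|_2+M\|\eta(t)\|_2\le CM(1+m)\,t^{-3/4},\qquad \|u(t)\|_2\le CM(1+m)\,t^{-1/4}.
$$

*Proof.* The Biot–Savart law gives $|u|\le k*|\omega|$, where $k(x)=1/(4\pi|x|^2)$. By Fubini's theorem, Cauchy–Schwarz in $x$, and Hardy's inequality centred at $y$,
$$
\int|u||\eta||\omega|\,dx\le\frac1{4\pi}\int|\omega(y)|\int\frac{|\eta(x)|}{|x-y|}\,\frac{|\omega(x)|}{|x-y|}\,dx\,dy\le\frac M\pi\,\|\nabla\eta\|_2\|\nabla\omega\|_2 .
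$$
Multiplying (3) by $2\omega$ and integrating, we therefore get
$$
\frac d{dt}\|\omega\|_2^2+2\|\nabla\omega\|_2^2\le2\int|u||\eta||\omega|\,dx\le\|\nabla\omega\|_2^2+M^2\|\nabla\eta\|_2^2 .
$$
Adding $M^2$ times (5), with $g=\eta$, proves (2) for $F=(\omega,M\eta)$.

We have $\|F\|_1\le\Lambda:=M(1+m)$. The inequalities of Hölder and Sobolev give
$$
\|F\|_2\le\|F\|_1^{2/5}\|F\|_6^{3/5}\le C\Lambda^{2/5}\|\nabla F\|_2^{3/5}.
$$
By (2), the function $Y=\|F\|_2^2$ thus satisfies $Y'\le-c\Lambda^{-4/3}Y^{5/3}$. Hence $(Y^{-2/3})'\ge\frac23c\Lambda^{-4/3}$ as long as $Y>0$. It follows that $Y(t)\le C\Lambda^2t^{-3/2}$, whatever the value of $Y(0)$. This is the first estimate.

For the second, split the kernel into $k_R=k\mathbf 1_{|x|\le R}$ and $k^R=k\mathbf 1_{|x|>R}$. Then $\|k_R\|_1=R$ and $\|k^R\|_2=(4\pi R)^{-1/2}$. Young's inequality gives
$$
\|u\|_2\le R\|\omega\|_2+R^{-1/2}\|\omega\|_1 .
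$$
Take $R=\sqrt t$. ∎

## 4. Proof of Theorem 1

**Approximation.** If $\kappa=0$, take $u=0$. Otherwise choose right-handed coordinates in which $\gamma=\{r=r_0,\ z=0\}$ and $\omega_0$ points along $e_\theta$. We may then assume that $\gamma$ is oriented by $e_\theta$ and that $\kappa>0$.

For $n\ge2$, choose $f_n\in C_c^\infty(\Omega)$ with $f_n\ge0$ and $\int_\Omega f_n\,dr\,dz=\kappa$, supported within distance $r_0/n$ of $(r_0,0)$. Let $(u^n,p^n)$ be the regular flow with initial vorticity $\omega_0^n=f_ne_\theta$.

The measures $\omega^n_0$ converge to $\omega_0$ against every continuous vector field. For $\psi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$, the field $B[\psi]$ is bounded and continuous, so
$$
\int u^n(0)\cdot\psi\,dx=\int\omega_0^n\cdot B[\psi]\,dx\ \longrightarrow\ \langle\omega_0,B[\psi]\rangle=\int u_0\cdot\psi\,dx . \tag{7}
$$

**Uniform bounds.** We have
$$
\int(1+r^2)\eta^n(0)\,dx=2\pi\int_\Omega(1+r^2)f_n\,dr\,dz\le m:=2\pi\kappa(1+4r_0^2).
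$$
By Lemma 1, and Lemma 2 with $M=m$, each $u^n$ satisfies (1) on its interval of existence, with $C$ independent of $n$. Since $\|u^n\|_{H^1}^2=\|u^n\|_2^2+\|\omega^n\|_2^2$, part (a) of the local theory shows that $u^n$ is global.

**The limit.** By part (b), all derivatives of $u^n$ and $p^n$ are bounded on $\mathbb R^3\times[\tau,T]$, uniformly in $n$, whenever $0<\tau<T<\infty$. By Arzelà–Ascoli, a subsequence converges in $C^\infty_{\rm loc}(\mathbb R^3\times(0,\infty))$. Its limit $(u,p)$ is a smooth solution of (NS), axisymmetric without swirl. By Fatou's lemma, it satisfies (1) and $u(t)\in H^\infty$ for $t>0$.

**The initial condition.** Let $\psi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$, and let $\Psi\in H^\infty$ be its $L^2$-orthogonal projection onto divergence-free fields. Test the equation for $u^n$ with $\Psi$. The pressure drops out, and (1) gives
$$
\begin{aligned}
\Big|\int\big(u^n(t)-u^n(0)\big)\cdot\psi\,dx\Big|
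&\le\int_0^t\Big(\|u^n\|_2\|\Delta\Psi\|_2+\|u^n\|_2^2\|\nabla\Psi\|_\infty\Big)ds\\
&\le C_\psi\big(t^{3/4}+t^{1/2}\big),
\end{aligned}
$$
with $C_\psi$ independent of $n$. Fix $t>0$ and let $n\to\infty$ along the subsequence. By (7),
$$
\Big|\int\big(u(t)-u_0\big)\cdot\psi\,dx\Big|\le C_\psi\big(t^{3/4}+t^{1/2}\big).
$$
So $u(t)\to u_0$ in distributions as $t\to0$. The choice $\psi=\operatorname{curl}\varphi$ gives the statement about $\omega(t)$. This proves Theorem 1. ∎

## 5. Complement: superpositions of coaxial rings

This section is not needed for Theorem 1. Let $\gamma_{r,z}$ be the circle of radius $r$ at height $z$ about the axis, oriented by $e_\theta$. For a measure $\mu$ on $\Omega$, put
$$
\omega_0=\int_\Omega\delta_{\gamma_{r,z}}\,d\mu(r,z).
$$
The closing remark of [3] extends Theorem 1 to compactly supported $\mu$ of one sign.

Section 4 applies to every $\mu$ of one sign with $\int_\Omega(1+r^2)\,d|\mu|<\infty$. Only the choice of $f_n$ changes. Restrict $\mu$ to compact sets exhausting $\Omega$, and mollify at scales that tend to zero and are smaller than the distances from those sets to the axis. The moments of $f_n$ stay bounded. By dominated convergence, $f_ne_\theta\to\omega_0$ against bounded continuous fields, which is all that (7) needs.

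Because Lemma 2 does not use the sign of $\eta$, the sign condition can also be removed. I claim only the proof of the next statement as new, since the estimates of [4] also lend themselves to a compactness argument.

**Theorem 2.** *Theorem 1 holds for the initial vorticity $\omega_0$ above whenever $\mu$ is a signed measure with $\int_\Omega(1+r)\,d|\mu|<\infty$. In this case (1) holds on each interval $(0,T]$, with $C=C(\nu,\mu,T)$.*

*Proof.* Choose $f_n$ as just described, and put $\rho=\sqrt{1+r^2}$. The corresponding regular flows satisfy $\int\rho|\eta(0)|\,dx\le m$ for some $m>0$ independent of $n$. We drop the index $n$. It suffices to replace Lemma 1 by the bounds
$$
\|\eta(t)\|_1\le m,\qquad\|\omega(t)\|_1\le2m+C_m\sqrt t , \tag{8}
$$
because Section 4 uses (1) only on bounded time intervals.

By convexity, $\sqrt{\eta^2+\varepsilon^2}$ is a nonnegative subsolution of (4). Testing it as in Lemma 1 and letting $\varepsilon\to0$ gives (6) with $|\eta|$ in place of $\eta$. We apply this with the weights $1$ and $\rho$, removing the exponential factor as before. Since $|\nabla\rho|\le1$ and $\Delta\rho-\frac2r\partial_r\rho=\rho^{-3}-\rho^{-1}\le0$, we obtain
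$$
\|\eta(t)\|_1\le m,\qquad \|\omega(t)\|_1\le\int\rho|\eta(t)|\,dx\le m+\int_0^t\!\!\int|u||\eta|\,dx\,ds .
$$
Fix $T<T^*$ and set $M=m+\int_0^T\!\int|u||\eta|\,dx\,ds$. This is finite for a regular flow, and Lemma 2 applies on $[0,T]$.

A circle meets a ball of radius $s$ in an arc of length at most $2\pi s$. Hence, for every circle $\gamma$ and every $x$,
$$
\int_\gamma k^R(x-y)\,d\ell(y)\le\frac1{4\pi}\int_R^\infty\frac{2}{s^3}\,2\pi s\,ds=\frac1R .
$$
Integrating over the circles $\gamma_{r,z}$ gives $k^R*|\omega|\le R^{-1}\int_\Omega|\omega|\,dr\,dz\le m/R$. Together with Young's inequality for $k_R$ and Lemma 2, this yields
$$
\int|u||\eta|\,dx\le R\|\omega\|_2\|\eta\|_2+\frac{m^2}R\le C_m\Big(RMt^{-3/2}+\frac1R\Big).
$$
Take $R=M^{-1/2}t^{3/4}$ and integrate over $(0,T)$. We get $M\le m+C_mM^{1/2}T^{1/4}$, and hence $M\le2m+C_m\sqrt T$. This proves (8). ∎

## References

1. J. Bedrossian, P. Germain, B. Harrop-Griffiths, *Vortex filament solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 76 (2023); arXiv:1809.04109.
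2. H. Chen, D. Fang, T. Zhang, *Regularity of 3D axisymmetric Navier–Stokes equations*, Discrete Contin. Dyn. Syst. 37 (2017); arXiv:1505.00905.
3. H. Feng, V. Šverák, *On the Cauchy problem for axi-symmetric vortex rings*, Arch. Ration. Mech. Anal. 215 (2015), 89–123; arXiv:1301.6317.
4. Th. Gallay, V. Šverák, *Remarks on the Cauchy problem for the axisymmetric Navier–Stokes equations*, Confluentes Math. 7 (2015); arXiv:1510.01036.
5. Th. Gallay, V. Šverák, *Uniqueness of axisymmetric viscous flows originating from circular vortex filaments*, Ann. Sci. Éc. Norm. Supér. 52 (2019); arXiv:1609.02030.
6. Y. Giga, T. Miyakawa, *Navier–Stokes flow in $\mathbb R^3$ with measures as initial vorticity and Morrey spaces*, Comm. Partial Differential Equations 14 (1989), 577–618.
7. O. A. Ladyzhenskaya, *Unique global solvability of the three-dimensional Cauchy problem for the Navier–Stokes equations in the presence of axial symmetry*, Zap. Nauchn. Sem. LOMI 7 (1968), 155–177.
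8. J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934), 193–248.
9. G. Lévy, Y. Liu, *Uniqueness of axisymmetric viscous flows originating from positive linear combinations of circular vortex filaments*, arXiv:1801.10353.
10. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.
11. J. C. Robinson, J. L. Rodrigo, W. Sadowski, *The Three-Dimensional Navier–Stokes Equations: Classical Theory*, Cambridge University Press, 2016.
12. T. Tao, *Localisation and compactness properties of the Navier–Stokes global regularity problem*, Anal. PDE 6 (2013), 25–107; arXiv:1108.1165.
13. M. R. Ukhovskii, V. I. Yudovich, *Axially symmetric flows of ideal and viscous fluids filling the whole space*, J. Appl. Math. Mech. 32 (1968), 52–61.
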